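# All braidings of a non-degenerate finite tensor category, and all R-matrices of a factorizable Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a prime decomposition of a non-degenerate braided finite tensor category. We prove that every braiding of the underlying tensor category is obtained, in exactly one way, by reversing the given braiding on some non-abelian prime factors and multiplying by a bicharacter. Semisimplicity is not assumed, and the characteristic is arbitrary. The same proof classifies the R-matrices of every finite-dimensional factorizable Hopf algebra over any field, and in particular of every Drinfeld double. This extends Keilberg's theorem on doubles of finite groups and sharpens Nikshych's theorem on fusion categories.

## 1. Introduction

### Previous results

Keilberg [K1] classified the R-matrices of the double $D(G)$ of a finite group over any field. If $G$ has $n$ non-abelian indecomposable direct factors, they are in $2^n$-to-1 correspondence with an explicit abelian group of "central weak R-matrices".

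The most general result I know is due to Nikshych [N, Theorem 4.1]. Let $\mathcal C$ be a non-degenerate braided fusion category over an algebraically closed field of characteristic 0. Its braidings correspond to pairs of fusion subcategories $\mathcal E,\mathcal F$, faithfully graded by a common group, that satisfy three conditions:

- $\mathcal E$ and $\mathcal F$ generate $\mathcal C$;
- $\mathcal E\cap\mathcal F$ is pointed;
- the sum of the two gradings is an isomorphism from the group of invertible objects of $\mathcal E\cap\mathcal F$ to the grading group.

Nikshych found all such pairs when $\mathcal C$ has no nontrivial invertible objects. There are then $2^m$ braidings, where $m$ is the number of prime factors. He also introduced the *gauging* of a braiding by a bicharacter, and Keilberg [K2] identified his central weak R-matrices with gaugings.

In the presence of invertible objects, explicit answers are known for particular families, such as $SU(N)_k$ [FMR]. In the non-semisimple case, small quantum groups at suitable odd roots of unity have exactly two R-matrices [DEN]. Their module categories have no proper nontrivial tensor subcategories.

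### Setting

We treat two settings simultaneously.

- **(I)** $k$ is algebraically closed, of any characteristic, and $\mathcal C$ is a finite tensor category over $k$.
- **(II)** $k$ is any field and $\mathcal C=\operatorname{Rep}H$ for a finite-dimensional Hopf algebra $H$. Braidings on $\mathcal C$ are then the same as R-matrices of $H$.

A *tensor subcategory* is a full subcategory containing $\mathbf 1$ and closed under finite direct sums, subquotients, tensor products and duals. The smallest one is denoted $\mathrm{Vec}$. The reverse of a braiding $c$ is $\bar c_{X,Y}=c_{Y,X}^{-1}$.

The *centralizer* $\mathcal P'$ of a tensor subcategory $\mathcal P$ consists of the objects $Y$ with $c_{Y,X}c_{X,Y}=1$ for all $X\in\mathcal P$. We call $\mathcal P$ *non-degenerate* if $\mathcal P\cap\mathcal P'=\mathrm{Vec}$. A non-degenerate $\mathcal P\ne\mathrm{Vec}$ is *prime* if its only non-degenerate tensor subcategories are $\mathrm{Vec}$ and $\mathcal P$. Every non-degenerate $(\mathcal C,c)$ has a decomposition into prime subcategories,
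$$\mathcal C=\mathcal C_1\boxtimes\cdots\boxtimes\mathcal C_m, \tag{1}$$
which in general is not unique [M, LW]. For $I\subseteq\{1,\dots,m\}$, let $c_I$ be the product braiding that is $\bar c$ on the factors indexed by $I$ and $c$ on the others.

Let $E(\mathcal C)=\operatorname{End}(\mathrm{id}_{\mathcal C})$, a finite-dimensional commutative algebra. An element $\beta\in E(\mathcal C)\otimes E(\mathcal C)$ acts on each $X\otimes Y$. We call $\beta$ a *bicharacter* if it is invertible and, on every $X\otimes V\otimes Y$,
$$\beta_{X\otimes V,Y}=\beta_{13}\beta_{23},\qquad \beta_{X,V\otimes Y}=\beta_{13}\beta_{12}.$$
Bicharacters form an abelian group $\operatorname{Bich}(\mathcal C)$. We call $(\mathcal C,c)$ *abelian* if its double braiding $c_{Y,X}c_{X,Y}$ is a bicharacter.

### Results

**Theorem A.** *Let $(\mathcal C,c)$ be non-degenerate, in setting (I) or (II). Choose any prime decomposition (1), numbered so that the non-abelian factors are $\mathcal C_1,\dots,\mathcal C_n$. Then*
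$$\{I\subseteq\{1,\dots,n\}\}\times\operatorname{Bich}(\mathcal C)\longrightarrow\{\text{braidings on }\mathcal C\},\qquad (I,\beta)\longmapsto c_I\beta,$$
*is a bijection.*

**Corollary B.** *In setting (I) with $\operatorname{char}k=0$, a non-degenerate $\mathcal C$ has exactly $2^n\,|\operatorname{End}(\Gamma)|$ braidings. Here $\Gamma=\operatorname{Aut}_\otimes(\mathrm{id}_{\mathcal C})$ is a finite abelian group, and $n$ is the number of prime factors that are not pointed fusion categories.*

**Corollary C.** *Let $(H,R)$ be a finite-dimensional factorizable Hopf algebra over any field, for example the double of any finite-dimensional Hopf algebra. Let $H_1,\dots,H_m$ be the Hopf quotients in a prime decomposition of $\operatorname{Rep}H$, with $H_1,\dots,H_n$ the noncommutative ones. Let $T$ be the largest central Hopf subalgebra of $H$. The R-matrices of $H$ are, without repetition,*
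$$R_I\,\beta,\qquad I\subseteq\{1,\dots,n\},\quad \beta\in\operatorname{Hom}_{\rm Hopf}(T^*,T)\subseteq T\otimes T.$$
*Here $R_I$ is given by formula (6) below. In characteristic 0 there are only finitely many R-matrices.*

**Theorem D.** *Let $G=G_0\times G_1\times\dots\times G_n$ be a finite group scheme over any field, with $G_0$ commutative and $G_1,\dots,G_n$ noncommutative and directly indecomposable. The R-matrices of $D(G)=\bigotimes_i D(G_i)$ are, without repetition, the elements $R_I\beta$. Here $R_I$ is the standard R-matrix reversed on the factors indexed by $I\subseteq\{1,\dots,n\}$, and $\beta$ runs over*
$$\operatorname{Hom}(G,Z(G))^2\times\operatorname{Hom}(G,(G^{\rm ab})^\vee)\times\operatorname{Hom}(Z(G)^\vee,Z(G)),$$
*where $\vee$ denotes Cartier duality.*

For constant $G$, Theorem D recovers Keilberg's classification. The next result generalizes his statements on factorizability and on the existence of ribbon elements.

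**Theorem E.** *Under the hypotheses of Theorem A:*

1. *The non-abelian factors of any two prime decompositions are in a bijection preserving Frobenius–Perron dimension.*
2. *If there is no abelian prime factor, every braiding on $\mathcal C$ is non-degenerate.*
3. *If one braiding on $\mathcal C$ admits a ribbon structure, all do.*

To my knowledge Theorem A is new even for modular fusion categories over $\mathbb C$, where it removes the hypothesis on invertible objects from Nikshych's explicit classification. It also removes semisimplicity and the restriction on the characteristic.

Non-degeneracy cannot be dropped. Over $\mathbb C$, the category $\operatorname{Rep}S_3$ has three braidings and no nontrivial bicharacter (see [N, §5]), and Sweedler's Hopf algebra has infinitely many R-matrices [R].

As in [N], we view braidings as embeddings into the Drinfeld center. The main step is Proposition 4, a self-adjoint form of Fitting's lemma on the lattice of tensor subcategories. It is motivated by the use of normal endomorphisms in [K1, KS].

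## 2. Standard facts

We suppress associators. In setting (I), write $|\mathcal P|$ for the Frobenius–Perron dimension of $\mathcal P$. In setting (II), a tensor subcategory has the form $\mathcal P=\operatorname{Rep}(H/J)$ for a Hopf ideal $J$, and we put $|\mathcal P|=\dim H/J$.

In both settings, a proper inclusion of tensor subcategories strictly increases $|\cdot|$ [EGNO, §6.3]. Chains of tensor subcategories have bounded length: if $\mathcal C\simeq A\text{-mod}$, each one is determined by its annihilator in $A$. We write $\mathcal P\vee\mathcal Q$ for the tensor subcategory generated by $\mathcal P$ and $\mathcal Q$.

We use the following known facts.

**(F1)** [S, §4] For tensor subcategories $\mathcal P,\mathcal Q$ of a non-degenerate $\mathcal B$,
$$|\mathcal P\vee\mathcal Q|\,|\mathcal P\cap\mathcal Q|=|\mathcal P|\,|\mathcal Q|,\qquad |\mathcal P|\,|\mathcal P'|=|\mathcal B|,\qquad \mathcal P''=\mathcal P.$$

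**(F2)** [S, Theorem 1.1], [EGNO, §8.6] The Drinfeld center $\mathcal Z(\mathcal C)$ is non-degenerate. A quasitriangular Hopf algebra $H$ is factorizable if and only if $\operatorname{Rep}H$ is non-degenerate.

**(F3)** [M, LW] If $\mathcal P\subseteq\mathcal B$ are both non-degenerate, then $\mathcal P'$ is non-degenerate and $\otimes:\mathcal P\boxtimes\mathcal P'\to\mathcal B$ is a braided equivalence.

In fact (F3) follows from (F1): the functor is a surjective braided tensor functor between categories of equal dimension, hence an equivalence [EGNO, §6.3]. Iterating (F3) gives (1). Distinct factors in (1) centralize each other and intersect in $\mathrm{Vec}$.

The references assume $k$ algebraically closed. In setting (II) the facts follow by extending scalars to $\bar k$, as we now check. Tensor subcategories correspond to Hopf subalgebras $J^\perp\subseteq H^*$. The operations $\cap$ and $\vee$ correspond to intersection and generated subalgebra. The centralizer corresponds to the ideal generated by the elements $(f\otimes\mathrm{id})(R_{21}R-1\otimes1)$ with $f\in J^\perp$. These constructions, and factorizability, are compatible with extension of scalars. The functor in (F3) is pullback along the algebra map $H\to H/J_1\otimes H/J_2$ induced by $\Delta$, whose bijectivity can be checked over $\bar k$. Finally, $\mathcal Z(\operatorname{Rep}H)=\operatorname{Rep}D(H)$ again belongs to setting (II).

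For tensor subcategories of a non-degenerate $\mathcal B$, define
$$r(\mathcal P,\mathcal Q)=\frac{|\mathcal P|}{|\mathcal P\cap\mathcal Q'|}.$$
Then
$$r(\mathcal P,\mathcal Q)=r(\mathcal Q,\mathcal P),\qquad r(\mathcal P,\mathcal B)=|\mathcal P|. \tag{2}$$
The second identity is clear. For the first, $\mathcal P'\cap\mathcal Q=(\mathcal P\vee\mathcal Q')'$, so (F1) gives
$$|\mathcal P'\cap\mathcal Q|=\frac{|\mathcal B|\,|\mathcal P\cap\mathcal Q'|}{|\mathcal P|\,|\mathcal Q'|}=\frac{|\mathcal Q|\,|\mathcal P\cap\mathcal Q'|}{|\mathcal P|}.$$

## 3. Comparing two braidings

Non-degeneracy is not needed in this section.

Call $f\in\operatorname{End}(X\otimes Y)$ *split* if $f=\sum u_i\otimes v_i$ with $u_i\in\operatorname{End}X$ and $v_i\in\operatorname{End}Y$. A natural family $t_{X,Y}$ is *split on $\mathcal P\times\mathcal Q$* if $t_{X,Y}$ is split for all $X\in\mathcal P$ and $Y\in\mathcal Q$.

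Duality gives a linear bijection
$$\operatorname{End}(X\otimes Y)\to\operatorname{Hom}(X^*\otimes X,\,Y\otimes Y^*),\qquad f\mapsto\hat f=(\mathrm{ev}_X\otimes1)(1\otimes f\otimes1)(1\otimes\mathrm{coev}_Y).$$
The *support* of $f$ is the image of $\hat f$.

**Lemma 1.** *Let $\mathcal P,\mathcal Q$ be tensor subcategories, and let $X\in\mathcal P$, $Y\in\mathcal Q$.*

*(a) The support of any $f\in\operatorname{End}(X\otimes Y)$ lies in $\mathcal P\cap\mathcal Q$. If it lies in $\mathrm{Vec}$, then $f$ is split.*

*(b) The map $\operatorname{End}X\otimes\operatorname{End}Y\to\operatorname{End}(X\otimes Y)$ is injective.*

*(c) Let $P,Q$ be projective generators of $\mathcal P,\mathcal Q$. If $t$ is natural and $t_{P,Q}$ is split, then on $\mathcal P\times\mathcal Q$ the family $t$ is given by a unique element of $E(\mathcal P)\otimes E(\mathcal Q)$.*

*Proof.* (a) The support is a quotient of $X^*\otimes X$ and a subobject of $Y\otimes Y^*$, so it lies in $\mathcal P\cap\mathcal Q$. Under the identifications
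$$\operatorname{End}X=\operatorname{Hom}(X^*\otimes X,\mathbf 1),\qquad \operatorname{End}Y=\operatorname{Hom}(\mathbf 1,Y\otimes Y^*),$$
the morphism $\widehat{u\otimes v}$ is the composite of $u$ and $v$ through $\mathbf 1$. So $f$ is split whenever $\hat f$ factors through a sum of copies of $\mathbf 1$.

(b) The object $\mathbf 1$ is simple and $\operatorname{End}\mathbf 1=k$. Hence bases of these two Hom spaces define an epimorphism $X^*\otimes X\to\mathbf 1^p$ and a monomorphism $\mathbf 1^q\to Y\otimes Y^*$. A nonzero map $\mathbf 1^p\to\mathbf 1^q$ remains nonzero when composed with them.

(c) By naturality and (b), $t_{P,Q}$ lies in the center of $\operatorname{End}P\otimes\operatorname{End}Q$. That center is $E(\mathcal P)\otimes E(\mathcal Q)$. Since $\otimes$ is exact, a natural family is determined by its value at $(P,Q)$. ∎

For braidings $a,b$, write $b^{-1}a$ for the family $b_{X,Y}^{-1}a_{X,Y}$. Thus the double braiding of $c$ is $\bar c^{\,-1}c$.

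**Lemma 2.** *Let $a,b$ be braidings on $\mathcal C$ and $t=b^{-1}a$.*

*(a) The family $t$ is split on $\mathcal C\times\mathcal C$ if and only if it is a bicharacter. Moreover, $b\beta$ is a braiding for every bicharacter $\beta$.*

*(b) Suppose $\mathcal C=\mathcal C_1\boxtimes\dots\boxtimes\mathcal C_m$ and $\mathcal P$ is a tensor subcategory. If $t$ is split on each $\mathcal P\times\mathcal C_j$, it is split on $\mathcal P\times\mathcal C$. The same holds with the two variables exchanged.*

*Proof.* The hexagon axioms give
$$t_{X\otimes V,Y}=(1\otimes b_{V,Y}^{-1})(t_{X,Y}\otimes1)(1\otimes a_{V,Y}),$$
$$t_{X,V\otimes Y}=(b_{X,V}^{-1}\otimes1)(1\otimes t_{X,Y})(a_{X,V}\otimes1).$$
Suppose $t_{X,Y}=\sum u_i\otimes v_i$, and put $t_{13}=\sum u_i\otimes1_V\otimes v_i$. By naturality of $b$,
$$t_{X\otimes V,Y}=t_{13}(1\otimes t_{V,Y}),\qquad t_{X,V\otimes Y}=t_{13}(t_{X,V}\otimes1). \tag{3}$$

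(a) If $t$ is split, it lies in $E(\mathcal C)^{\otimes2}$ by Lemma 1(c). It is invertible there, because this algebra is finite-dimensional and acts faithfully. By (3), $t$ is a bicharacter. The converse is immediate. For a bicharacter $\beta$, the same computation read backwards gives the hexagon axioms for $b\beta$.

(b) Let $P$ and $P_j$ be projective generators of $\mathcal P$ and $\mathcal C_j$. Then $Q=P_1\otimes\dots\otimes P_m$ is a projective generator of $\mathcal C$. By (3) and induction, $t_{P,Q}$ is split, and Lemma 1(c) applies. The other variable is treated in the same way. ∎

Write $a\sim b$ if $b^{-1}a$ is a bicharacter. This is an equivalence relation, and it is preserved by restriction to tensor subcategories. The category $(\mathcal C,c)$ is abelian exactly when $c\sim\bar c$.

Define
$$\mathcal K(a,b)=\{W:\ a_{W,V}=b_{W,V}\text{ and }a_{V,W}=b_{V,W}\text{ for all }V\in\mathcal C\}.$$
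This is a tensor subcategory. Closure under sums and subquotients follows from naturality, and closure under tensor products from the hexagons. Closure under duals holds because the braiding with $W$ determines the braiding with its duals.

Each braiding $a$ gives a fully faithful tensor functor
$$\iota_a:\mathcal C\to\mathcal Z(\mathcal C),\qquad X\mapsto(X,a_{X,-}).$$
By naturality of $a$, its image is closed under subquotients. So $\iota_a$ sends tensor subcategories to tensor subcategories of the same dimension. The double braiding of $\iota_aX$ and $\iota_bY$ in $\mathcal Z(\mathcal C)$ is $b_{Y,X}a_{X,Y}$.

**Lemma 3.** *The support of $b_{Y,X}a_{X,Y}$ lies in $\mathcal K(a,b)$. Equivalently, all supports of $b^{-1}a$ lie in $\mathcal K(a,\bar b)$. In particular, $\mathcal K(a,\bar b)=\mathrm{Vec}$ implies $a\sim b$.*

*Proof.* Put $f=b_{Y,X}a_{X,Y}$. Being a double braiding, $f$ is an endomorphism of $\iota_aX\otimes\iota_bY$ in $\mathcal Z(\mathcal C)$. Therefore $\hat f$ is a morphism $\iota_a(X^*\otimes X)\to\iota_b(Y\otimes Y^*)$.

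Factor $\hat f=je$ through its image $W$, with $e$ epic and $j$ monic. For every $V$,
$$\begin{aligned}(1\otimes j)\,a_{W,V}\,(e\otimes1)&=(1\otimes\hat f)\,a_{X^*\otimes X,V}\\&=b_{Y\otimes Y^*,V}\,(\hat f\otimes1)=(1\otimes j)\,b_{W,V}\,(e\otimes1).\end{aligned}$$
Since $\otimes$ is exact, $a_{W,V}=b_{W,V}$.

The double braiding of $\iota_{\bar b}X$ and $\iota_{\bar a}Y$ is $a_{X,Y}^{-1}b_{Y,X}^{-1}=f^{-1}$. So $f$ is also an endomorphism of $\iota_{\bar b}X\otimes\iota_{\bar a}Y$. The same argument gives $\bar b_{W,V}=\bar a_{W,V}$, that is, $a_{V,W}=b_{V,W}$. Hence $W\in\mathcal K(a,b)$.

Replacing $b$ by $\bar b$ gives the second assertion. The third follows from Lemmas 1(a) and 2(a). ∎

## 4. The separation argument

In this section, centralizers in $\mathcal C$ are taken with respect to $c$.

**Proposition 4.** *Let $(\mathcal C,c)$ be non-degenerate and let $a$ be any braiding on $\mathcal C$. There is a non-degenerate tensor subcategory $\mathcal D$ of $(\mathcal C,c)$ such that:*

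*(a) $\mathcal K(a,c)\subseteq\mathcal D$ and $\mathcal K(a,\bar c)\subseteq\mathcal D'$;*

*(b) if $\mathcal S$ is a tensor subcategory with $\mathcal S'=\mathcal S$, and $a=c$ on $\mathcal S\times\mathcal S$, then $|\mathcal S\cap\mathcal D|\,|\mathcal S\cap\mathcal D'|=|\mathcal S|$.*

*Proof.* **Step 1: an adjoint pair of maps.** For tensor subcategories $\mathcal P,\mathcal Q$ put
$$\rho(\mathcal P)=\{Y:\ c_{Y,X}a_{X,Y}=1\text{ for all }X\in\mathcal P\},$$
$$\lambda(\mathcal Q)=\{X:\ c_{Y,X}a_{X,Y}=1\text{ for all }Y\in\mathcal Q\}.$$
These equal $\iota_c^{-1}((\iota_a\mathcal P)')$ and $\iota_a^{-1}((\iota_c\mathcal Q)')$, with centralizers taken in $\mathcal Z(\mathcal C)$. So they are tensor subcategories. Define inclusion-preserving maps on the tensor subcategories of $\mathcal C$ by
$$\varphi(\mathcal P)=\rho(\mathcal P)',\qquad \varphi^\dagger(\mathcal Q)=\lambda(\mathcal Q)',\qquad \psi=\varphi^\dagger\varphi.$$
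All three maps fix $\mathrm{Vec}$.

Let $r_{\mathcal Z}$ be the function $r$ of the non-degenerate category $\mathcal Z(\mathcal C)$. By (2) and the double centralizer identity,
$$r(\varphi\mathcal P,\mathcal Q)=\frac{|\mathcal Q|}{|\mathcal Q\cap\rho(\mathcal P)|}=r_{\mathcal Z}(\iota_c\mathcal Q,\iota_a\mathcal P),$$
$$r(\mathcal P,\varphi^\dagger\mathcal Q)=\frac{|\mathcal P|}{|\mathcal P\cap\lambda(\mathcal Q)|}=r_{\mathcal Z}(\iota_a\mathcal P,\iota_c\mathcal Q).$$
The right-hand sides agree by (2). Hence $r(\mathcal P,\psi\mathcal Q)=r(\varphi\mathcal P,\varphi\mathcal Q)$, which is symmetric in $\mathcal P$ and $\mathcal Q$. Therefore
$$r(\psi\mathcal P,\mathcal Q)=r(\mathcal P,\psi\mathcal Q). \tag{4}$$

**Step 2: the stable image is non-degenerate.** The chain $\mathcal C\supseteq\psi\mathcal C\supseteq\psi^2\mathcal C\supseteq\cdots$ stabilizes. Choose $N\ge1$ such that $\mathcal D=\psi^N\mathcal C$ satisfies $\psi\mathcal D=\mathcal D$. By (4) and (2), for every $\mathcal P$,
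$$\frac{|\mathcal P|}{|\mathcal P\cap\mathcal D'|}=r(\mathcal P,\psi^N\mathcal C)=r(\psi^N\mathcal P,\mathcal C)=|\psi^N\mathcal P|. \tag{5}$$
Taking $\mathcal P=\mathcal D$ gives $|\mathcal D\cap\mathcal D'|=1$. So $\mathcal D$ is non-degenerate.

**Step 3: proof of (a).** Let $\mathcal K=\mathcal K(a,c)$. If $X$ or $Y$ lies in $\mathcal K$, then $a_{X,Y}=c_{X,Y}$. Hence $\rho(\mathcal K)=\lambda(\mathcal K)=\mathcal K'$. It follows that $\varphi$ and $\varphi^\dagger$ both fix $\mathcal K$, so $\mathcal K=\psi^N\mathcal K\subseteq\mathcal D$.

Let $\mathcal L=\mathcal K(a,\bar c)$. For $X\in\mathcal L$ we have $c_{Y,X}a_{X,Y}=1$ for all $Y$. Thus $\rho(\mathcal L)=\mathcal C$, so $\varphi\mathcal L=\mathrm{Vec}$ and $\psi^N\mathcal L=\mathrm{Vec}$. By (5), $|\mathcal L\cap\mathcal D'|=|\mathcal L|$, so $\mathcal L\subseteq\mathcal D'$.

**Step 4: proof of (b).** The hypotheses give $\mathcal S\subseteq\rho(\mathcal S)\cap\lambda(\mathcal S)$. Hence $\varphi\mathcal S$ and $\varphi^\dagger\mathcal S$ lie in $\mathcal S'=\mathcal S$, and so $\psi^N\mathcal S\subseteq\mathcal S\cap\mathcal D$. By (5), $|\mathcal S|\le|\mathcal S\cap\mathcal D|\,|\mathcal S\cap\mathcal D'|$. The reverse inequality follows from (F1), since the two subcategories intersect in $\mathrm{Vec}$. ∎

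## 5. Proof of Theorem A

Each $c_I\beta$ is a braiding by Lemma 2(a).

**Surjectivity.** Let $a$ be a braiding on $\mathcal C$. It restricts to a braiding on each full subcategory $\mathcal C_i$. Apply Proposition 4 to $(\mathcal C_i,c)$ and this restriction. Since $\mathcal C_i$ is prime, $\mathcal D$ is $\mathrm{Vec}$ or $\mathcal C_i$. So one of $\mathcal K(a,c)$ and $\mathcal K(a,\bar c)$, computed within $\mathcal C_i$, is $\mathrm{Vec}$. By Lemma 3, either $a\sim\bar c$ or $a\sim c$ on $\mathcal C_i$.

Let $I$ be the set of $i$ for which $a\not\sim c$ on $\mathcal C_i$. On an abelian factor we have $c\sim\bar c$, so $I\subseteq\{1,\dots,n\}$.

Put $t=c_I^{-1}a$. By the choice of $I$, it is split on each $\mathcal C_i\times\mathcal C_i$. For $i\ne j$ it is split on $\mathcal C_i\times\mathcal C_j$ by Lemma 1(a), because $\mathcal C_i\cap\mathcal C_j=\mathrm{Vec}$. Applying Lemma 2(b) in each variable shows that $t$ is split on $\mathcal C\times\mathcal C$. By Lemma 2(a), $t$ is a bicharacter, and $a=c_It$.

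**Injectivity.** Suppose $c_I\beta=c_J\gamma$. If $i$ belongs to exactly one of $I$ and $J$, restriction gives $c\sim\bar c$ on $\mathcal C_i$. This is impossible because $\mathcal C_i$ is non-abelian. So $I=J$, and then $\beta=\gamma$ by Lemma 1(c). ∎

## 6. Bicharacters, and proofs of Corollaries B and C

Let $\mathcal C$ be braided, not necessarily non-degenerate, and put $E=E(\mathcal C)$. By Lemma 1, $E^{\otimes2}$ and $E^{\otimes3}$ act faithfully on the twofold and threefold tensor product functors.

Consider the subspaces $U\subseteq E$ such that, for each $z\in U$, the family $z_{X\otimes Y}$ is given by an element $\Delta z\in U\otimes U$. The line $k\cdot1$ is such a subspace, and so are sums and products of such subspaces. Hence there is a largest one, $T$. It is a commutative bialgebra with counit $z\mapsto z_{\mathbf 1}$.

Naturality of $z$ with respect to $c_{X,Y}$ shows that $T$ is cocommutative. Define $S$ by $z_{X^*}=((Sz)_X)^*$. It preserves $T$ because $(X\otimes Y)^*=Y^*\otimes X^*$. Naturality with respect to $\mathrm{ev}_X$ shows that $S$ is an antipode.

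Thus $T=k[\Gamma]$ is the group algebra of a finite commutative group scheme $\Gamma$, with $\Gamma(k)=\operatorname{Aut}_\otimes(\mathrm{id}_{\mathcal C})$. In setting (II), $E$ is the center of $H$, and $T$ is the largest central Hopf subalgebra.

The next lemma is [K2, §3] in the case of semisimple Hopf algebras over $\mathbb C$.

**Lemma 5.** $\operatorname{Bich}(\mathcal C)=\operatorname{Hom}_{\rm Hopf}(T^*,T)=\operatorname{Hom}(\Gamma^\vee,\Gamma)$.

*Proof.* Write a bicharacter as $\beta=\sum z_i\otimes w_i$, with both families linearly independent. The first bicharacter identity reads
$$\sum_i(z_i)_{X\otimes V}\otimes w_i=\sum_{i,j}(z_i)_X\otimes(z_j)_V\otimes w_iw_j .$$
By Lemma 1(b) this holds in $\operatorname{End}(X\otimes V)\otimes E$. Applying functionals on $E$ dual to the $w_i$ shows that the span of the $z_i$ is one of the subspaces $U$ above. The same argument applies to the $w_i$, so $\beta\in T\otimes T$.

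For an element of $T\otimes T$, invertibility and the two bicharacter identities say precisely that $f\mapsto(f\otimes\mathrm{id})\beta$ is a Hopf algebra map $T^*\to T$. ∎

**Proof of Corollary B.** By Cartier's theorem, $\Gamma$ is an ordinary finite abelian group. Hence $|\operatorname{Bich}(\mathcal C)|=|\operatorname{End}(\Gamma)|$. It remains to show that a non-degenerate category is abelian if and only if it is a pointed fusion category.

In a pointed fusion category the double braiding is scalar on pairs of simple objects, so it is split.

Conversely, suppose the category is abelian. The action of its group $\Gamma$ on objects grades it by $\Gamma^\vee$. By Lemma 5, objects of trivial degree centralize everything, so they lie in $\mathrm{Vec}$. Thus $X\otimes X^*\in\mathrm{Vec}$ for every indecomposable $X$. Taking $X$ projective shows that $\mathbf 1$ is projective, so the category is semisimple. Taking $X$ simple then gives $X\otimes X^*\cong\mathbf 1$. ∎

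**Proof of Corollary C.** If $H_i$ is commutative, its double braiding is split. Conversely, if $\operatorname{Rep}H_i$ is abelian, the image of $R_{21}R$ lies in $Z(H_i)\otimes Z(H_i)$. Its tensor legs span $H_i$ by factorizability, so $H_i$ is commutative. The classification now follows from Theorem A and Lemma 5. In characteristic 0 the group scheme $\Gamma$ is étale, so $\operatorname{Hom}(\Gamma^\vee,\Gamma)$ is finite.

To write down the R-matrix $R_I$ of $c_I$, let $\pi_-:H\to H_-$ be the quotient corresponding to the product of the factors in $I$. Let $\pi_+:H\to H_+$ correspond to the remaining factors. By (F3), $\Pi=(\pi_+\otimes\pi_-)\Delta$ is an algebra isomorphism. We have $(\Delta\otimes\Delta)R=R_{14}R_{13}R_{24}R_{23}$, and reversing the braiding on $\operatorname{Rep}H_-$ replaces $R_{24}$ by $R_{42}^{-1}$. Therefore
$$R_I=(\Pi\otimes\Pi)^{-1}(\pi_+\otimes\pi_-\otimes\pi_+\otimes\pi_-)\bigl(R_{14}R_{13}R_{42}^{-1}R_{23}\bigr). \tag{6}$$
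∎

## 7. Proof of Theorem D

As a coalgebra, $D(G)=\mathcal O(G)^{\rm cop}\otimes k[G]$. As an algebra, it is the smash product for the conjugation action. The projection $\pi:D(G)\to k[G]$ is a Hopf algebra map, and the projection $p:D(G)\to\mathcal O(G)^{\rm cop}$ is a coalgebra map.

**The bicharacters.** The Hopf subalgebra $\mathcal O(G^{\rm ab})\otimes k[Z(G)]$ is central, so it is contained in $T$.

Conversely, $\pi(T)$ is a central Hopf subalgebra of $k[G]$, so it lies in $k[Z(G)]$. The subcoalgebra $p(T)$ is cocommutative. It is therefore dual to a commutative quotient algebra of $k[G]$, so it lies in $\mathcal O(G^{\rm ab})$. Since $(p\otimes\pi)\Delta=\mathrm{id}$, we obtain
$$T=\mathcal O(G^{\rm ab})\otimes k[Z(G)],\qquad \Gamma=(G^{\rm ab})^\vee\times Z(G).$$
By Lemma 5 and Cartier duality, the group of bicharacters is the group displayed in Theorem D.

**The indecomposable case.** Suppose $G$ is noncommutative and indecomposable. We claim that $\mathcal C=\operatorname{Rep}D(G)$, with its standard braiding $c$, has exactly one non-abelian prime factor. It has at least one, because $D(G)$ is noncommutative. By Theorem A, it suffices to show that every braiding $a$ satisfies $a\sim c$ or $a\sim\bar c$.

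Let $\mathcal S=\operatorname{Rep}G$, embedded in $\mathcal C$ by $\pi$. It is symmetric and $|\mathcal S|^2=|\mathcal C|$, so $\mathcal S'=\mathcal S$.

On $\mathcal S\times\mathcal S$ we have $c^{-1}a=\bar c^{\,-1}a$. By Lemma 3, applied in $\mathcal C$, the supports of this restricted family lie in
$$\mathcal K(a,\bar c)\cap\mathcal K(a,c)\subseteq\mathcal K(c,\bar c)=\mathrm{Vec}.$$
So the restricted family is a bicharacter of $\mathcal S$. By Lemma 5 it lies in $k[Z(G)]^{\otimes2}$. Since $k[Z(G)]$ is a central Hopf subalgebra of $D(G)$ on which $\pi$ is the identity, this bicharacter extends to $\mathcal C$. Dividing $a$ by the extension, we may assume that $a=c$ on $\mathcal S\times\mathcal S$.

Take $\mathcal D$ from Proposition 4, and write
$$\mathcal S\cap\mathcal D=\operatorname{Rep}(G/N_1),\qquad \mathcal S\cap\mathcal D'=\operatorname{Rep}(G/N_2).$$
By Proposition 4(b), $|G/N_1|\,|G/N_2|=|G|$. By (F1) the two subcategories generate $\mathcal S$, so $N_1\cap N_2=1$. Hence $G\cong G/N_1\times G/N_2$.

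Indecomposability forces $\mathcal S\subseteq\mathcal D$ or $\mathcal S\subseteq\mathcal D'$. In the first case $\mathcal D'\subseteq\mathcal S'=\mathcal S\subseteq\mathcal D$, so $\mathcal D'=\mathrm{Vec}$. In the second case, similarly, $\mathcal D=\mathrm{Vec}$. Proposition 4(a) and Lemma 3 now give $a\sim c$ or $a\sim\bar c$, which proves the claim.

**The general case.** Combine prime decompositions of the categories $\operatorname{Rep}D(G_i)$. The commutative algebra $D(G_0)$ contributes no non-abelian factor, and every other $D(G_i)$ contributes exactly one. Reversing the braiding on an abelian factor only multiplies it by a bicharacter, by Lemma 2. So, up to bicharacters, reversing on all of $\operatorname{Rep}D(G_i)$ is the same as reversing on its non-abelian factor. Theorem A completes the proof. ∎

## 8. Proof of Theorem E

**(1)** Let $\mathcal A,\mathcal B$ be prime subcategories of $(\mathcal C,c)$ with $\mathcal A\cap\mathcal B\ne\mathrm{Vec}$. Let $a$ be the braiding $c\boxtimes\bar c$ on $\mathcal C=\mathcal B\boxtimes\mathcal B'$. Then $\mathcal B\subseteq\mathcal K(a,c)$ and $\mathcal B'\subseteq\mathcal K(a,\bar c)$.

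Apply Proposition 4 to the restriction of $a$ to $\mathcal A$. The resulting $\mathcal D$ contains $\mathcal A\cap\mathcal B$, so $\mathcal D=\mathcal A$. Hence $\mathcal A\cap\mathcal B'=\mathrm{Vec}$. By symmetry $\mathcal B\cap\mathcal A'=\mathrm{Vec}$, and so
$$|\mathcal A|=r(\mathcal A,\mathcal B)=r(\mathcal B,\mathcal A)=|\mathcal B|.$$

Now let $\mathcal A$ be a non-abelian factor of one prime decomposition, and let $\mathcal B_1,\dots,\mathcal B_s$ be the factors of another. By Lemma 2(b), the double braiding is not split on $\mathcal A\times\mathcal B_j$ for some $j$. By Lemma 1(a), $\mathcal A\cap\mathcal B_j\neq\mathrm{Vec}$.

The factor $\mathcal B_j$ is non-abelian, since otherwise Lemma 2(b) would make the double braiding split on $\mathcal C\times\mathcal B_j$. For $l\ne j$ we have $\mathcal A\cap\mathcal B_l\subseteq\mathcal A\cap\mathcal B_j'=\mathrm{Vec}$.

So each non-abelian factor of either decomposition meets exactly one factor of the other nontrivially. That factor is non-abelian and has the same dimension. This gives the bijection.

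**(2)** By (1) and a comparison of dimensions, no prime decomposition of $(\mathcal C,c)$ has an abelian factor. Each $(\mathcal C,c_I)$ is again a non-degenerate product of non-abelian primes. Replacing $c$ by $c_I$, it therefore suffices to treat $a=c\beta$.

Put $d=\bar c\,(\beta\beta_{21})^{-1}$, which is a braiding. The double braiding of $a$ is $\bar c^{\,-1}c\,\beta\beta_{21}=d^{-1}c$. So the objects that centralize everything with respect to $a$ form the subcategory $\mathcal K(d,c)$.

Apply Proposition 4 to $d$. We get a non-degenerate $\mathcal D$ with $\mathcal K(d,c)\subseteq\mathcal D$ and $\mathcal K(d,\bar c)\subseteq\mathcal D'$. By Lemmas 1(a) and 3, the supports of $c^{-1}d$ on $\mathcal D\times\mathcal D$ lie in $\mathcal D\cap\mathcal D'=\mathrm{Vec}$. Thus $c\sim d\sim\bar c$ on $\mathcal D$, so $\mathcal D$ is abelian.

Any prime factor of $\mathcal D$ would be an abelian prime factor of $\mathcal C=\mathcal D\boxtimes\mathcal D'$. Hence $\mathcal D=\mathrm{Vec}$, and $a$ is non-degenerate.

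**(3)** A ribbon structure for $a$ is an invertible $\theta\in E(\mathcal C)$ with $S\theta=\theta$ and
$$\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\,a_{Y,X}a_{X,Y}.$$

For a bicharacter $\beta=\sum z_i\otimes w_i$, put $q=\sum z_iw_i$. This is an invertible element of the commutative algebra $T$. From $(\Delta\otimes\Delta)\beta=\beta_{13}\beta_{14}\beta_{23}\beta_{24}$ and $(S\otimes S)\beta=\beta$ we get
$$\Delta q=(q\otimes q)\beta\beta_{21},\qquad Sq=q.$$
So if $\theta$ is a ribbon structure for $a$, then $\theta q$ is one for $a\beta$.

Given a ribbon structure for $c_I$, restrict it to each $\mathcal C_i$, invert it on the factors where $I$ and $J$ differ, and take the product. The result is a ribbon structure for $c_J$. By Theorem A, these two operations connect any two braidings. ∎
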